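# Strategyproofness versus representation in party-approval elections: a short proof for six or more parties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delemazure, Demeulemeester, Eberl, Israel and Lederer used a SAT solver to prove that anonymous party-approval rules cannot be both strategyproof and weakly representative. We give a short proof by hand for six or more parties. It covers their main theorem except for three pairs of committee size and number of parties, so it **does not recover the theorem at full strength**. We also replace their 11-page proof of the Pareto-optimal variant by a short counting argument.

## 1. Introduction

There are $m$ parties, forming a set $P$, and there are $n$ voters and $k$ seats. A *ballot* is a nonempty set of parties. A *rule* maps each profile of $n$ ballots to a multiset of $k$ parties. We use the following axioms.

- **Anonymity.** The outcome does not depend on the order of the ballots.
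- **Strategyproofness.** A voter with ballot $X$ cannot increase the total number of seats of the parties in $X$ by changing her ballot.
- **Weak representation.** If at least $n/k$ voters have ballot $\{x\}$, then $x$ gets a seat.
- **Weak proportional representation.** If at least $jn/k$ voters have ballot $\{x\}$, then $x$ gets at least $j$ seats.
- **Pareto optimality.** A party gets no seat if it is *dominated*, meaning that its set of approvers is properly contained in that of another party.

### Known results

**Theorem** (Delemazure et al. [1, Theorems 1 and 2]). *Let $k\ge3$ and let $2k$ divide $n$. No anonymous strategyproof rule satisfies*

1. *weak representation, if $m\ge k+1$;*
2. *weak proportional representation, if $m\ge4$.*

Their proof reduces both parts to $(k,m,n)=(3,4,6)$ and settles this case by SAT solving. The smallest unsatisfiable subformula they found has over 20,000 clauses and involves 635 profiles. The result was verified in Isabelle/HOL [2]. They also give a human-readable proof of this base case under the extra assumption of Pareto optimality, which uses 106 profiles and takes 11 pages [1, Proposition 2]. I know of no other proof of either statement.

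For committees that are sets, related impossibilities have short proofs by Peters [3] and by Ai and Tao [4]. Those arguments do not transfer to multisets. They apply when $n=k$, and in that case party-approval rules satisfying the axioms of the theorem exist [1, Remark 2].

### What is new

The following statements are consequences of [1]. The contribution is their proofs, which are self-contained and use no computation.

**Theorem A.** *Both parts of the theorem above hold when, in addition, $m\ge6$. In particular, part 1 holds for all $k\ge5$ and $m\ge k+1$.*

**Theorem B.** *Let $k=3$, $m\ge4$ and $6\mid n$. No anonymous strategyproof rule satisfies weak representation and Pareto optimality.*

### What is not proved

Theorem A misses $(k,m)\in\{(3,4),(3,5),(4,5)\}$ in part 1, and $m\in\{4,5\}$ in part 2. These cases include the base case of [1], from which all the others follow. I did not find a proof by hand for them without an extra axiom. For them, the computer proof remains the only one I know.

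### Credit

The reductions in Section 2 are variants of those in [1, 3]. Lemmas 1 and 4 isolate patterns in the appendix tables of [1], notably Steps 2.1, 2.2 and 2.7, and prove them without Pareto optimality. The count of transitive triples in Lemma 3 is classical [5].

## 2. Conventions and two lemmas

All rules are anonymous and strategyproof, so profiles are multisets of ballots. We write ballots and outcomes as words. Thus $ab$ is the ballot $\{a,b\}$, and the outcome $aab$ gives two seats to $a$ and one to $b$. We write $\bar x$ for the ballot $P\setminus\{x\}$, and $X^j$ for $j$ copies of the ballot $X$. The number of seats of a set $X$ at the profile under discussion is $[X]$.

Applying strategyproofness to one voter at a time gives the following principle, which we use throughout.

> If voters with ballot $X$ change their ballots arbitrarily, $[X]$ does not increase. Equivalently, changing any ballots to $X$ does not decrease $[X]$.

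In particular, a voter with ballot $\bar x$ cannot lower $[x]$.

A list $L$ of ballots *guarantees* $[X]\ge j$ if this inequality holds at every profile containing $L$. By the principle, **it suffices to check the single profile in which all other voters report $P\setminus X$.**

Call a rule *good* if $n=2k$ and it satisfies weak representation. For a good rule, two ballots $x$ guarantee a seat for $x$.

We use three constructions. Each preserves anonymity and strategyproofness.

**Scaling.** From a rule for $2k\ell$ voters, obtain one for $2k$ voters by copying each ballot $\ell$ times. It is strategyproof by the principle, and it inherits both representation axioms and Pareto optimality. So *we assume $n=2k$ from now on.*

**Merging.** Partition $P$ into blocks and treat each block as one party. Ballots are unions of blocks, and seats within a block are added up. A good rule stays good, since two voters reporting a block could both report one of its members.

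**Padding.** Let $f$ be good with $k\ge3$. Suppose that $s^{2j}$ guarantees $[s]\ge j$ for $j=k-3$ and $j=k-2$. Given six ballots, append $s^{2(k-3)}$, apply $f$, and delete $k-3$ seats of $s$. This defines a good three-seat rule.

In the rest of this section, $f$ is good and $k,m\ge3$.

**Lemma 1.** *Let $X$ be a ballot with $x\in X$ and $y\notin X$, and let $R$ be a list of $n-3$ ballots. If $f(x,y,xy,R)$ gives all seats to $X$, then $f(x,y,X,R)$ elects $x$.*

*Proof.* Change the ballot $x$ to $X$. At $(X,y,xy,R)$ all seats still go to $X$, so $[y]=0$. The voter $xy$ could obtain a seat by reporting $y$, so $[x]\ge1$. Now change her ballot to $x$. This keeps $[x]\ge1$ and gives the profile $(X,y,x,R)$. ∎

Call a pair $ab$ *cheap* if the three ballots $(a,b,ab)$ guarantee $[ab]\ge2$.

**Lemma 2.** *Suppose $ab$ is not cheap. For every list $R$ of $n-4$ ballots, $f(b,b,\bar b,a,R)$ elects $a$ or $f(a,a,\bar a,b,R)$ elects $b$.*

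*Proof.* Let $C=P\setminus\{a,b\}$. At $(a,b,ab,C^{n-3})$ we have $[ab]\le1$. By symmetry, assume $[b]=0$. By Lemma 1, $f(a,b,\bar b,C^{n-3})$ elects $a$. Hence $(a,b,\bar b)$ guarantees $[ab]\ge1$.

Therefore $f(a,b,\bar a,\bar b,R)$ elects $a$ or $b$. If it elects $a$, then $a$ stays elected when the voter $\bar a$ switches to $b$. If it elects $b$, then $b$ stays elected when the voter $\bar b$ switches to $a$. ∎

## 3. Five or more seats

Weak representation prices a seat at two voters. We find two disjoint sets of parties that each save one voter. The two saved voters then claim one seat too many.

Call a triple $S$ of parties *cheap* if some five ballots guarantee $[S]\ge3$.

**Lemma 3.** *A good rule with $k\ge3$ and $m\ge6$ has two disjoint cheap triples.*

*Proof.* We define a tournament on $P$. Orient cheap pairs arbitrarily. To any other pair apply Lemma 2, with all ballots in $R$ equal to the complement of the pair. This lets us orient the pair as $b\to a$ so that

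$$(b,b,\bar b,a)\ \text{ guarantees }\ [ab]\ge2. \tag{1}$$

*Every transitive triple is cheap.* Suppose $b\to a$ and $b\to c$. If $ab$ or $bc$ is cheap, take its three ballots together with two singleton ballots for the third party. Otherwise let $D=P\setminus\{a,b,c\}$ and consider the profile

$$(b,b,\bar b,a,c,D^{n-5}).$$

By (1), $[ab]\ge2$ and $[bc]\ge2$. If $[b]\le1$, then $[abc]\ge3$. If $[b]\ge2$, let the voter $\bar b$ switch to $a$. Then $[b]\ge2$ and $[a]\ge1$, so again $[abc]\ge3$. In both cases all but five voters report $D$, so $abc$ is cheap.

Now take any six parties. Their out-degrees $d_1,\dots,d_6$ in the induced tournament sum to $15$. The number of transitive triples among them is

$$\sum_i\binom{d_i}{2}\ \ge\ \sum_i(2d_i-3)=12,$$

where we used $(d-2)(d-3)\ge0$ for integers $d$. The twenty triples form ten complementary pairs, so two complementary triples are both transitive. ∎

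**Proof of Theorem A, part 1, for $k\ge5$.** By Lemma 3, some ten ballots guarantee six seats to a set of six parties. Choose $k-5$ other parties and add two singleton ballots for each. This profile of $2k$ ballots requires $6+(k-5)=k+1$ seats, a contradiction. ∎

## 4. Three or four seats

**Lemma 4.** *Let $f$ be a good three-seat rule, and let $p,q,s$ be distinct parties. It is impossible that both*

$$f(p,p,s,s,q,\bar s)=pps\qquad\text{and}\qquad f(p,p,s,s,q,\bar p)=pss.$$

*Proof.* Put $H(X,Y,Z)=f(p,q,s,X,Y,Z)$. Each of the three free voters can secure a seat for any one of $p,q,s$ by reporting it. Suppose that

$$H(p,s,\bar s)=pps,\qquad H(p,s,\bar p)=pss. \tag{2}$$

At $H(p,s,ps)$ the voter $ps$ could report $\bar s$ and obtain all three seats. So the outcome is $pps$ or $pss$. Since (2) is symmetric in $p$ and $s$, assume

$$H(p,s,ps)=pss. \tag{3}$$

(i) $H(\bar s,s,ps)=pss$. The voter $ps$ could report $p$, so $[ps]=3$ by (2). We have $[p]\le1$, since otherwise the voter $p$ in (3) would gain by reporting $\bar s$. Finally, the voter $\bar s$ can secure a seat, so $[s]\le2$.

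(ii) $H(q,s,ps)=qss$. The voter $\bar s$ in (i) cannot lower $[s]$ by reporting $q$, and this report elects $q$.

(iii) $H(\bar p,s,ps)=sss$. The voter $\bar p$ could report $q$, so $[p]=0$ by (ii). The voter $ps$ could report $p$, so $[ps]=3$ by (2).

Changing a ballot in (iii) to $s$ gives

$$H(s,s,ps)=H(s,s,\bar p)=sss. \tag{4}$$

In (i), change $ps$ to $s$ and then $\bar s$ to $pq$. Neither change lowers $[s]$, and the voter $pq$ can secure a seat. Thus $H(s,s,pq)$ is $pss$ or $qss$. Apply Lemma 1 with $R=(s,s,s)$. In the first case $H(s,s,ps)$ elects $p$, and in the second $H(s,s,\bar p)$ elects $q$. Both contradict (4). ∎

**Lemma 5.** *For a good three-seat rule on four parties, there is no party $s$ such that $(s,s,s)$ guarantees $[s]\ge2$.*

*Proof.* Suppose $s$ is such a party, and call the others $a,b,c$.

*Step 1.* Let $q\in\{a,b,c\}$, and merge the other two of $a,b,c$ into a party $p$. Then $\bar s=pq$, $\bar p=qs$ and $\bar q=ps$. We claim that

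$$[p]\le1\quad\text{at}\quad(s,s,p,q,\bar q,\bar s). \tag{5}$$

Suppose not. Changing $\bar q$ to $p$ gives

$$f(p,p,s,s,q,pq)=pps. \tag{6}$$

At $(p,p,s,s,q,qs)$ the voter $qs$ could report $q$, so the outcome is $pqs$ or $pss$. Lemma 4, applied to the merged rule, excludes $pss$.

Now consider $(p,p,s,s,pq,qs)$. The voter $pq$ could report $q$ and obtain $pqs$, so $[s]\le1$. The voter $qs$ could report $s$, so $[qs]\ge2$. Hence $q$ is elected. The voter $q$ in (6) therefore gains by reporting $qs$, a contradiction. This proves (5).

*Step 2.* Call $q\in\{a,b,c\}$ *generous* if $f(q,q,\bar q,r,s,s)$ elects $r$ for some $r\in\{a,b,c\}\setminus\{q\}$. No pair within $\{a,b,c\}$ is cheap, because the other three voters could report $s$. By Lemma 2, each such pair contains a generous party. So at least two parties are generous, say $b$ and $c$.

Let $q$ be generous with witness $r$, and define $p$ as in Step 1. Starting from $(q,q,\bar q,r,s,s)$, make three changes in turn.

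- Change $r$ to $p$. Both $p$ and $q$ have a seat, so $[s]\le1$.
- Change one ballot $q$ to $\bar s$. Still $[s]\le1$. This is the profile in (5), so $[q]\ge1$.
- Change $\bar q$ to $s$. Still $[q]\ge1$, and now $[s]\ge2$. Hence $[p]=0$.

The final profile is $(s,s,s,\bar s,q,p)$. By strategyproofness, $[p]$ stays zero whatever the voter $p$ reports.

Apply this conclusion to $(s,s,s,\bar s,b,c)$. Taking $q=b$ gives $[ac]=0$, and taking $q=c$ gives $[ab]=0$. So the voter $\bar s$ gets no seat, although she could obtain one by reporting $b$. This is a contradiction. ∎

**Proof of the rest of Theorem A.** Let $m\ge6$.

*Part 1, $k=3$.* Partition $P$ into sets $S$ and $T$, each of size at least three. At $(S^3,T^3)$ one of them, say $S$, gets at least two seats. Thus $S^3$ guarantees $[S]\ge2$. Merging $S$ into one party and $T$ into three parties contradicts Lemma 5.

*Part 1, $k=4$.* Take a cheap triple $S$ from Lemma 3. Changing its five ballots to $S$ shows that $S^5$ guarantees $[S]\ge3$. Also, $S^4$ guarantees $[S]\ge2$, since these voters could report $x,x,y,y$ for distinct $x,y\in S$. Merge $S$ into one party $s$ and the remaining parties into three. Padding gives a good three-seat rule on four parties for which $s^3$ guarantees $[s]\ge2$. This contradicts Lemma 5.

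*Part 2.* Under weak proportional representation, padding applies with any party $s$. It gives a good three-seat rule on $m\ge6$ parties, which we have just excluded. ∎

## 5. Proof of Theorem B

Restrict ballots to four parties $a,b,c,d$. All other parties are then dominated and get no seats. So it suffices to exclude a good, Pareto-optimal, three-seat rule on $P=\{a,b,c,d\}$.

For distinct $x$ and $z$, say that $z$ *beats* $x$ if

$$f(x,x,z,z,\bar x,y)=xzz\quad\text{for some party }y\notin\{x,z\}.$$

We show that this relation contains at most six ordered pairs and also at least seven.

**At most six.** Suppose $z$ beats $x$ with witness $y$, and $x$ beats $z$ with witness $y'$. By Lemma 4, $y\ne y'$.

Consider $(x,x,z,z,\bar x,\bar z)$. Here $y$ gets no seat, since otherwise the voter $y$ in $(x,x,z,z,\bar x,y)$ would gain by reporting $\bar z$. Likewise $y'$ gets no seat. So the outcome is $xzz$ or $xxz$, and by symmetry we assume it is $xzz$. The voter $\bar z$ cannot lower $[z]$, so $f(x,x,z,z,\bar x,y')=xzz$. Now $y'$ is a witness in both directions, contrary to Lemma 4. Hence no two parties beat each other.

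**At least seven.** For each party $x$, let $T_x=f(a,b,c,d,x,\bar x)$. This outcome elects $x$.

Suppose $T_x$ gives $x$ exactly one seat. Some party $y$ gets none, so the remaining parties $z,w$ get two seats in total. Change the ballot $w$ to $zw$. Still $[zw]=2$, and $w$ is now dominated by $z$, so the outcome is $xzz$. Changing $zw$ to $z$ keeps this outcome. Thus $z$ beats $x$, and by symmetry so does $w$.

If instead $T_x$ gives $x$ at least two seats, then $(a,b,c,d,x)$ guarantees $[x]\ge2$. This cannot happen for two parties $x$ and $x'$, because $(a,b,c,d,x,x')$ would require four seats. If it happens for none, we have found eight pairs. So assume it happens for $d$ alone. The other three parties account for six pairs, and it remains to find a party that beats $d$.

Two parties, say $a$ and $b$, get no seat in $T_d$. The pair $ab$ is not cheap, because $[d]\ge2$ at $(a,b,c,d,d,ab)$. By Lemma 2 and the symmetry of $a$ and $b$, assume

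$$f(b,b,\bar b,a,d,d)=abd.$$

Consider the profile $(b,\bar d,\bar b,a,d,d)$.

- The voter $\bar d$ could report $b$, so $[d]=1$.
- The voter $\bar b$ could report $c$ and obtain $T_d$, so $[b]=0$.
- Party $c$ is dominated by $a$, so $[c]=0$.

The outcome is therefore $aad$. Changing $\bar b$ to $a$ gives $f(d,d,a,a,\bar d,b)=aad$. So $a$ beats $d$, which is the seventh pair. ∎
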